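\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\scalar}[2]{\langle #1,#2\rangle}
\newcommand{\IND}{\mathbf{1}}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\cov}{Cov}

\begin{document}

\begin{abstract}
We give a short proof of the approximate Shearer inequality of Caputo, Chen and Parisi for $q$-valued spin systems whose interaction matrix has spectrum in $[0,1]$. We obtain their constants for all blocks and all external fields, including at the critical value. The proof couples two Gaussian mixtures and applies Bayes' rule. It needs no stochastic localization, no covariance estimate for an interacting measure, and no log-concavity or log-Sobolev inequality. Its inputs are the classical inequalities of Shearer, Hoeffding and Talagrand for independent random variables. The argument also applies to weakly interacting multicomponent systems.
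\end{abstract}

\title[Entropy factorizations using a coupling]{Factorizations of Relative Entropy\\ Using a Coupling of Gaussian Mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\mu$ be the Gibbs measure of $n$ spins with $q$ colors, for example the Potts measure
\[
\mu(\sigma)\propto\exp\Big(\sum_{i,j}J_{i,j}\IND_{\sigma_i=\sigma_j}+\sum_i\psi_i(\sigma_i)\Big),\qquad \sigma\in[q]^n,
\]
with a symmetric coupling matrix $J$. A Gibbs sampler repeatedly picks a random block of spins and redraws it from $\mu$ given the other spins. For independent spins, Shearer's inequality says that if each spin is picked with probability at least $\gamma$, then one step removes at least a fraction $\gamma$ of the relative entropy. Caputo, Chen and Parisi \cite[Theorem 2.2]{CCP} proved that an interaction with spectrum in $[0,1-\delta]$ costs at most a factor $1/\delta$ in this inequality, and at most a factor $en$ when $\delta=0$. The purpose of this note is to give a simpler proof of their theorem.

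The spectral condition goes back to Bauerschmidt and Bodineau \cite{BB}. They used a Gaussian field to write $\mu$ as a mixture of product measures, and obtained a log-Sobolev inequality by applying the Bakry--\'Emery criterion \cite{BE} to the law of the field. For the Glauber dynamics of Ising systems, the spectral gap under the same condition is due to Eldan, Koehler and Zeitouni \cite{EKZ}, and the entropy estimate to Anari, Jain, Koehler, Pham and Vuong \cite{AJKPV}. Chen and Eldan \cite{CE} recovered both within a general framework built on Eldan's stochastic localization, and the method was extended to critical systems in \cite{CCYZ}. The proof in \cite{CCP} belongs to this line. It follows the entropy along a measure-valued diffusion by It\^o calculus, controls the loss by entropic stability, and bounds the covariance of every intermediate Gibbs measure by the Brascamp--Lieb inequality.

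The shortest earlier arguments that we know return to the single mixture of \cite{BB}. They are due to Kumar, Sarkar, Tian and Zhu \cite[Appendix C.2]{KSTZ} and to Genovese, Mikulincer and Piana \cite{GMP}. They are written for single-site updates of Ising spins with $\delta>0$, although the method adapts to blocks and to $q$ colors. One bounds a Hessian to show that the law of the field is strongly log-concave, and deduces a log-Sobolev inequality from the Bakry--\'Emery theorem. One then differentiates in the field to transfer this inequality to the spins.

We keep the mixture, but we prove no functional inequality for the law of the field. Let $p_\mu$ be this law, and let $\mu^x$ be the product measure obtained when the field equals $x$. Define $p_\nu$ and $\nu^x$ in the same way for another spin distribution $\nu$. For every coupling $(X,Y)$ of $p_\nu$ and $p_\mu$ we show that
\begin{equation}\label{eq:chain}
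\begin{split}
H(\nu\,|\,\mu)+\tfrac12W_2^2(p_\nu,p_\mu)
&\le \bbE\, H(\nu^X|\,\mu^Y)\\
&\le \delta^{-1}\,\bbE\, H(\nu^X|\,\mu^X)+\tfrac12\bbE|X-Y|^2,
\end{split}
\end{equation}
where $H$ is the relative entropy and $W_2$ is the quadratic transport distance. The first inequality holds at every temperature, by Bayes' rule and Talagrand's inequality for the standard Gaussian. The second compares two product measures and follows from Hoeffding's lemma. On optimizing the coupling the two quadratic terms cancel, and Shearer's inequality for $\mu^X$ finishes the proof. The critical case follows by a bounded perturbation.

The simplification is thus that every estimate we quote concerns independent variables. Talagrand's inequality follows from the simplest case of the Bakry--\'Emery theorem \cite{OV}, and it has a direct proof of a few lines, which we recall. What we believe to be new is the argument \eqref{eq:chain}. The mixture estimate that it yields, \eqref{eq:mix} below, is also the intermediate step in \cite{KSTZ}. Transport was used as a substitute for the Bakry--\'Emery method by Otto and Villani \cite{OV} and by Cordero-Erausquin \cite{Cor}, and our cancellation resembles the passage from their HWI inequality to a log-Sobolev inequality. For continuous spins, transport proofs of entropy factorization were given by Marton \cite{Mar} and by Ascolani, Lavenant and Zanella \cite{ALZ}.

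\section{Setting and main results}

\subsection{Spin system}
We use the notation of \cite{CCP}. Let $V=[n]$ and $\Omega=[q]^V$, and let $\cP(\Omega)$ be the set of probability measures on $\Omega$. The Gibbs measure is
\begin{equation}\label{eq:gibbs}
\mu(\sigma)\propto\exp\Big(\sum_{i,j=1}^n\varphi_{i,j}(\sigma_i,\sigma_j)+\sum_{i=1}^n\psi_i(\sigma_i)\Big),
\end{equation}
with real pair interactions $\varphi_{i,j}(a,b)=\varphi_{j,i}(b,a)$ and real self potentials $\psi_i$. Its interaction matrix is the symmetric $qn\times qn$ matrix $\Gamma(i,a;j,b)=\varphi_{i,j}(a,b)$. We denote the largest eigenvalue of $\Gamma$ by $\lambda(\Gamma)$.

\subsection{Entropy factorizations}
For $\varrho\in\cP(\Omega)$ and $f\ge0$, let
\[
\Ent_\varrho f=\varrho(f\log f)-\varrho(f)\log\varrho(f).
\]
This equals $\varrho(f)H(\nu\,|\,\varrho)$, where $\nu=f\varrho/\varrho(f)$ and $H(\nu\,|\,\varrho)=\nu(\log(\nu/\varrho))$. For $A\subset V$, let $\varrho_A$ be the measure $\varrho$ conditioned on the spins outside $A$. Let $\cW$ be the set of probability vectors $\alpha=(\alpha_A)_{A\subset V}$, and put $\gamma(\alpha)=\min_i\sum_{A\ni i}\alpha_A$.

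\begin{definition}[\cite{CP,CCP}]\label{def:fact}
A measure $\varrho$ satisfies the $\alpha$-entropy factorization with constant $C$ if, for all $f\ge0$,
\begin{equation}\label{eq:fact}
\gamma(\alpha)\Ent_\varrho f\le C\sum_{A\subset V}\alpha_A\,\varrho(\Ent_{\varrho_A}f).
\end{equation}
It satisfies the approximate Shearer inequality with constant $C$ if this holds for every $\alpha\in\cW$.
\end{definition}

\subsection{Main result}
The following is \cite[Theorem 2.2]{CCP}.

\begin{theorem}\label{th:main}
Let $\delta\in[0,1]$, and let $\Gamma$ be positive semidefinite with $\lambda(\Gamma)\le1-\delta$. Whatever the self potentials, the measure \eqref{eq:gibbs} satisfies the approximate Shearer inequality with constant
\[
C=\begin{cases}
ne^{1-\delta n},&0\le\delta<1/n,\\
1/\delta,&1/n\le\delta\le1.
\end{cases}
\]
\end{theorem}

\subsection{Generalization to other reference measures}
The proof extends to the following setting. Let $\Omega=\Omega_1\times\dots\times\Omega_n$ be any finite product, and fix a map $\eta:\Omega\to\bbR^d$. For $\pi\in\cP(\Omega)$, let $\cov[\pi]$ be the covariance matrix of $\eta$ under $\pi$. The tilts of $\pi$ are the probability measures $\cT_v\pi\propto e^{\scalar v\eta}\pi$, $v\in\bbR^d$.

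\begin{theorem}\label{th:gen}
Let $\alpha\in\cW$ and $R>0$. Assume that every tilt of $\pi$ satisfies the $\alpha$-entropy factorization with constant $C$, and that $\lambda(\cov[\cT_v\pi])\le R/2$ for all $v$. Let $\Gamma$ be a positive semidefinite $d\times d$ matrix with $R\lambda(\Gamma)<1$. Then every tilt of $\mu\propto e^{\scalar\eta{\Gamma\eta}}\pi$ satisfies the $\alpha$-entropy factorization with constant $C/(1-R\lambda(\Gamma))$.
\end{theorem}

If $\pi$ is a product of arbitrary components, one can take $C=1$. This gives the multicomponent result \cite[Theorem 2.8]{CCP}.

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

\subsection{Three inequalities for independent variables}
We use the following classical facts.

\smallskip\noindent
\emph{Shearer's inequality} (see \cite{MT,CP}). A product measure satisfies \eqref{eq:fact} with $C=1$ for every $\alpha\in\cW$.

\smallskip\noindent
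\emph{Hoeffding's lemma} \cite{Hoe}. If $U$ has mean zero and is a sum of independent variables with values in intervals of lengths $r_1,\dots,r_n$, then $\log\bbE e^{sU}\le\frac{s^2}8\sum_ir_i^2$ for all $s\in\bbR$.

\smallskip\noindent
\emph{Talagrand's inequality} \cite{Tal}. For probability densities $g,k$ on $\bbR^d$ with finite second moments, let $W_2^2(g,k)$ be the infimum of $\bbE|X-Y|^2$ over all couplings $(X,Y)$ of $g$ and $k$. If $g$ is Gaussian with identity covariance, then
\begin{equation}\label{eq:tal}
\tfrac12W_2^2(g,k)\le H(k\,|\,g)=\int k\log(k/g).
\end{equation}

Here is Talagrand's argument. Center $g$. When $d=1$, let $S$ be the increasing map that sends $g$ to $k$. Then $k(S)S'=g$ almost everywhere, and $\int xS\,g=\int g\,dS\ge\int S'g$. Hence
\[
H(k\,|\,g)=\int\Big(\frac{S^2-x^2}2-\log S'\Big)g
\ge\int\Big(\frac{(S-x)^2}2+S'-1-\log S'\Big)g,
\]
and $S'-1-\log S'\ge0$. When $d>1$, apply this to the law of each coordinate given the preceding ones, and sum by the chain rule.

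\subsection{Gaussian mixtures}
We begin with the Hubbard--Stratonovich transformation, as in \cite{BB,CCP}. Encode $\sigma$ by the vector $\eta=\eta(\sigma)\in\bbR^{qn}$ with entries $\eta^i_a=\IND_{\sigma_i=a}$, and set $T(\sigma)=(2\Gamma)^{1/2}\eta$. The pair interaction in \eqref{eq:gibbs} is then $\scalar\eta{\Gamma\eta}=\frac12|T(\sigma)|^2$. Let $g_\sigma$ be the Gaussian density on $\bbR^{qn}$ with mean $T(\sigma)$ and identity covariance. For $\nu\in\cP(\Omega)$, define
\begin{equation}\label{eq:post}
p_\nu(x)=\sum_\sigma\nu(\sigma)g_\sigma(x),\qquad
\nu^x(\sigma)=\frac{\nu(\sigma)g_\sigma(x)}{p_\nu(x)},
\end{equation}
so that $\nu=\int\nu^x\,p_\nu(x)\,dx$. When $\nu=\mu$, the factor $e^{-|T(\sigma)|^2/2}$ in $g_\sigma$ cancels the pair interaction:
\[
\mu^x(\sigma)\propto\exp\Big(\scalar{(2\Gamma)^{1/2}x}{\eta}+\sum_i\psi_i(\sigma_i)\Big).
\]
Thus every $\mu^x$ is a product measure.

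\subsection{Changing the field}
The bound on $\lambda(\Gamma)$ enters through the next lemma.

\begin{lemma}\label{lem:field}
If $\lambda(\Gamma)\le1-\delta$ with $\delta\in(0,1)$, then for all $\varrho\in\cP(\Omega)$ and all $x,y$,
\[
H(\varrho\,|\,\mu^y)\le\delta^{-1}H(\varrho\,|\,\mu^x)+\tfrac12|x-y|^2.
\]
\end{lemma}

\begin{proof}
Put $w=(2\Gamma)^{1/2}(y-x)$ and $U=\scalar w\eta-\mu^x(\scalar w\eta)$, so that $\mu^y=e^U\mu^x/\mu^x(e^U)$. The terms of $\scalar w\eta=\sum_iw^i_{\sigma_i}$ are independent under $\mu^x$, and
\[
\sum_i\max_{a,b}(w^i_a-w^i_b)^2\le2|w|^2\le4(1-\delta)|x-y|^2.
\]
By Hoeffding's lemma,
\begin{equation}\label{eq:hoe}
\log\mu^x(e^{sU})\le\tfrac12s^2(1-\delta)|x-y|^2,\qquad s\in\bbR.
\end{equation}
Jensen's inequality gives $-s\varrho(U)\le H(\varrho\,|\,\mu^x)+\log\mu^x(e^{-sU})$. So, for $s>0$,
\begin{align*}
H(\varrho\,|\,\mu^y)&=H(\varrho\,|\,\mu^x)-\varrho(U)+\log\mu^x(e^U)\\
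&\le(1+s^{-1})H(\varrho\,|\,\mu^x)+\tfrac12(1+s)(1-\delta)|x-y|^2.
\end{align*}
Take $s=\delta/(1-\delta)$.
\end{proof}

\subsection{Coupling the fields}
The next lemma requires no bound on $\lambda(\Gamma)$.

\begin{lemma}\label{lem:coupling}
For every $\nu\in\cP(\Omega)$ and every coupling $(X,Y)$ of $p_\nu$ and $p_\mu$,
\[
H(\nu\,|\,\mu)+\tfrac12W_2^2(p_\nu,p_\mu)\le\bbE\,H(\nu^X|\,\mu^Y).
\]
\end{lemma}

\begin{proof}
Given $(X,Y)$, draw a configuration $\xi$ from $\nu^X$. Then $\xi$ has law $\nu$. For $\sigma$ in the support of $\nu$, let $k_\sigma$ be the density of $Y$ given $\xi=\sigma$. By Bayes' rule,
\[
\bbE[\nu^X(\sigma)\mid Y]=\bbP(\xi=\sigma\mid Y)=\frac{\nu(\sigma)k_\sigma(Y)}{p_\mu(Y)}.
\]
The denominator is the same as that of $\mu^Y(\sigma)$ in \eqref{eq:post}. Since relative entropy is convex in its first argument, conditioning on $Y$ gives
\begin{align*}
\bbE\,H(\nu^X|\,\mu^Y)
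&\ge\sum_\sigma\int\nu(\sigma)k_\sigma(y)\log\frac{\nu(\sigma)k_\sigma(y)}{\mu(\sigma)g_\sigma(y)}\,dy\\
&=H(\nu\,|\,\mu)+\sum_\sigma\nu(\sigma)H(k_\sigma\,|\,g_\sigma).
\end{align*}
By \eqref{eq:tal}, the last sum is at least $\frac12\sum_\sigma\nu(\sigma)W_2^2(g_\sigma,k_\sigma)$. This is at least $\frac12W_2^2(p_\nu,p_\mu)$, because mixing couplings of $g_\sigma$ and $k_\sigma$ with weights $\nu(\sigma)$ produces a coupling of $\sum_\sigma\nu(\sigma)g_\sigma=p_\nu$ and $\sum_\sigma\nu(\sigma)k_\sigma=p_\mu$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
The case $\delta=1$ is Shearer's inequality, so let $\delta<1$. By continuity and homogeneity we may assume that $f>0$ and $\mu(f)=1$. Write $D_A(\varrho)=\varrho(\Ent_{\varrho_A}f)$, so that $D_V(\varrho)=\Ent_\varrho f$. As in \cite{HS},
\begin{equation}\label{eq:var}
D_A(\varrho)=\min_u\,\varrho\big(f\log(f/u)-f+u\big),
\end{equation}
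where $u$ ranges over the positive functions of the spins outside $A$. Indeed, once those spins are fixed, the minimum over the number $u$ is attained at $\varrho_Af$.

\medskip\noindent
\emph{The constant $1/\delta$, for any $\delta\in(0,1)$.}
Let $\nu=f\mu$. Lemma \ref{lem:coupling}, followed by Lemma \ref{lem:field} with $\varrho=\nu^X$, gives \eqref{eq:chain}. The term $\bbE\,H(\nu^X|\,\mu^X)$ does not depend on the coupling, and $W_2(p_\nu,p_\mu)$ is finite. Taking the infimum over couplings, we get
\[
\delta\,H(\nu\,|\,\mu)\le\int H(\nu^x|\,\mu^x)\,p_\nu(x)\,dx.
\]
By \eqref{eq:post}, $p_\nu(x)=\mu^x(f)p_\mu(x)$ and $\nu^x=f\mu^x/\mu^x(f)$. The last inequality therefore reads
\begin{equation}\label{eq:mix}
\delta\Ent_\mu f\le\int\Ent_{\mu^x}f\;p_\mu(x)\,dx.
\end{equation}
As in \cite{CE,CCP}, we now apply the factorization for the product measures $\mu^x$ and average:
\[
\delta\,\gamma(\alpha)\Ent_\mu f\le\sum_A\alpha_A\int D_A(\mu^x)\,p_\mu(x)\,dx\le\sum_A\alpha_AD_A(\mu).
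\]
For the second inequality, bound $D_A(\mu^x)$ by choosing $u=\mu_Af$ in \eqref{eq:var}, and use $\int\mu^x\,p_\mu(x)\,dx=\mu$.

\medskip\noindent
\emph{The constant $ne^{1-\delta n}$, for $0\le\delta<1/n$.}
We use the perturbation argument of Holley and Stroock \cite{HS}. Let $t=(1-1/n)/(1-\delta)\in[0,1)$, and let $\mu'$ be the Gibbs measure with matrix $t\Gamma$ and the same self potentials. Since $\lambda(t\Gamma)\le1-1/n$, we already know that $\mu'$ satisfies \eqref{eq:fact} with constant $n$. As $|\eta|^2=n$,
\[
0\le(1-t)\scalar\eta{\Gamma\eta}\le(1-t)(1-\delta)n=1-\delta n.
\]
Hence $c\mu'\le\mu\le ce^{1-\delta n}\mu'$ for some $c>0$. The integrand in \eqref{eq:var} is nonnegative, so $cD_A(\mu')\le D_A(\mu)\le ce^{1-\delta n}D_A(\mu')$ for every $A$. Therefore
\[
\gamma(\alpha)D_V(\mu)\le ne^{1-\delta n}\sum_A\alpha_A\,cD_A(\mu')\le ne^{1-\delta n}\sum_A\alpha_AD_A(\mu).
\]
This proves Theorem \ref{th:main}.\qed

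\section{Proof of Theorem \ref{th:gen}}

The hypotheses are unchanged when $\pi$ is tilted, so it is enough to treat $\mu$ itself. We may assume $\Gamma\ne0$, and we put $\delta=1-R\lambda(\Gamma)\in(0,1)$. Repeat the construction of Section \ref{sec:proof} with the given map $\eta$, considering only measures carried by the support of $\pi$. Each $\mu^x$ is now a tilt of $\pi$. In the proof of the bound $1/\delta$, the product structure of $\mu^x$ was used twice.

The first use was \eqref{eq:hoe}. The function $s\mapsto\log\mu^x(e^{sU})$ and its derivative vanish at $0$. Its second derivative is the variance of $\scalar w\eta$ under a tilt of $\pi$, which is at most $\frac R2|w|^2\le(1-\delta)|x-y|^2$. So \eqref{eq:hoe} still holds, and so does \eqref{eq:mix}. The second use was Shearer's inequality for $\mu^x$. Replacing it by the assumed factorization gives the constant $C/\delta$.\qed

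\begin{remark}
Theorem \ref{th:gen} can be iterated. Let $\pi$ have tilts that satisfy the $\alpha$-entropy factorization with constant $C$, let $\Gamma$ be any positive semidefinite matrix, and set $\pi_t\propto e^{t\scalar\eta{\Gamma\eta}}\pi$. Suppose that $\lambda(\cov[\cT_v\pi_t])\le\kappa(t)$ for all $v$ and all $t\in[0,1]$, with $\kappa$ positive and continuous. For large $N$, apply the theorem successively to $\pi_{j/N}$, $j=0,\dots,N-1$, with the matrix $\Gamma/N$ and $R=2\kappa(j/N)$. This shows that $\pi_1$ satisfies the factorization with constant
\[
C\lim_{N\to\infty}\prod_{j=0}^{N-1}\Big(1-\frac{2\lambda(\Gamma)\kappa(j/N)}N\Big)^{-1}
=C\exp\Big(2\lambda(\Gamma)\int_0^1\kappa(t)\,dt\Big).
\]
This is the bound that stochastic localization supplies in \cite{CE,CCP}. The results of \cite{CCP} on the critical Curie--Weiss model and on Ising models up to the tree uniqueness threshold combine it with covariance estimates specific to those models, which we do not reprove.
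\end{remark}

\end{document}
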